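\documentclass[12pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\def\AAA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Oc{\mathcal{O}}
\def\Pc{\mathcal{P}}
\def\conf{\mathfrak{conf}}
\def\so{\mathfrak{so}}
\def\kap{\varkappa}
\def\lra{\longrightarrow}
\def\ol{\overline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}

\title{Conics and the derived conformal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kapranov computed the cohomology of the derived conformal algebra of the flat
space of dimension $n\geq 3$ by means of the Borel--Weil--Bott theorem.
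We give a short elementary proof of his result. One exact sequence reduces it
to an injectivity statement, and this statement holds because a linear form
cannot have an isolated zero of order $3$ or more on a conic.
\end{abstract}


\section*{Introduction}

In dimension $n\geq 3$, the conformal vector fields on the flat space form the
finite-dimensional Lie algebra $\so(n+2)$; this is the infinitesimal form of
Liouville's theorem. Kapranov \cite{K} exhibited this algebra as the degree $0$
cohomology of an infinite-dimensional dg-Lie algebra
\[
R\conf(\AAA^n)\,=\,R\Gamma(L,\kap),
\]
where $L$ is the variety of complex null-lines and $\kap$ is its sheaf of
contact vector fields. His main theorem, restated below as
Theorem~\ref{thm:main}, describes all the cohomology of $R\conf(\AAA^n)$ in
terms of representations of $SO(n,\CC)$.

\vskip .2cm

The proof in \cite[\S 6]{K}, the only one we know of, identifies $\kap$ on an
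isotropic Grassmannian and applies the Borel--Weil--Bott theorem to two series
of line bundles on a flag variety. It then has to identify a map between the
resulting cohomology groups and show that it is injective. This takes a
fiberwise application of Borel--Weil--Bott, a passage to a real form, and a
study, in two cases, of polynomials harmonic on every plane.

\vskip .2cm

In this note we prove the same theorem without these tools. There are two steps.

\begin{itemize}
\item A function of a line is a function of a point and a direction which does
not change when the point slides along the line. This gives a two-term complex
of polynomials computing $H^\bullet(L,\kap)$ (Proposition~\ref{prop:complex}).

\item The differential of this complex is injective in polynomial degrees
$\geq 3$. To see this, we let the direction run over a conic and compare one
coefficient (Lemma~\ref{lem:conic}).
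\end{itemize}

The theorem is then read off from the Pieri formula, which is already needed
to state it. The only cohomology groups we take as known are those of line
bundles on the projective space. Liouville's theorem is not assumed.

\vskip .2cm

The first step is not new: it is the polynomial version of the ambitwistor
Penrose transform, see Baston--Mason \cite{BM} and Mason--Skinner
\cite[App.~B]{MS}. A model of the derived conformal algebra in degrees $0$ and
$1$ is also used in \cite{HRSW}. The comparison of two Pieri decompositions at
the end of our proof is taken from \cite[\S 5]{K}, where it serves as an
informal interpretation of the answer.

\vskip .2cm

Our contribution is the argument for the second step, and the observation that
this one step suffices. The customary way to analyze the complex would be by
prolongation, once for the Killing equation (see \cite{E}) and once for the
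conformal factor. Lemma~\ref{lem:conic} replaces both, and never differentiates
the equation. It yields the finiteness of $H^0$, the shape of $H^1$ and the
injectivity assertion of the theorem together. The statement of the lemma is
classical, and Hwang and Mok \cite{HM} extended it to much more general cones.
Playing an order of vanishing against a degree on a rational curve is a
familiar device in that subject, but we have not seen the argument below in
the literature.


\section{Null-lines in the flat space}

\paragraph{The space of null-lines.}
Throughout, $n\geq 3$ and $M=\CC^n$ carries a non-degenerate quadratic form
$q(x)=\langle x,x\rangle$. We write $\AAA^n$ for the underlying variety and
$SO(n)$ for $SO(M,q)$. All sheaves are algebraic, in the Zariski topology.
A vector $p$ is {\em null} if $q(p)=0$. Null vectors span $M$, since they
include $e_j\pm\sqrt{-1}\,e_k$, $j\neq k$, for an orthonormal basis $(e_j)$.
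Let $Q\subset\PP(M)$ be the quadric $q=0$.

A {\em null-line} is a line $\gamma=\{x+tp \mid t\in\CC\}$ with $p\neq 0$ null.
Taking the direction of a line makes the variety $L=L(\AAA^n)$ of null-lines
into a vector bundle
\[
\pi: L\lra Q,\qquad \pi^{-1}([p])\,=\,M/\CC p .
\]

\paragraph{The contact form.}
The contact structure $\Theta\subset T_L$ consists, at $\gamma$, of the
infinitesimal displacements of $\gamma$ which are everywhere orthogonal to
$\gamma$, see \cite{L} and \cite[\S 3]{K}. One puts $\kap=T_L/\Theta$. As on
any contact manifold, the projection $\theta: T_L\to\kap$ identifies contact
vector fields with sections of $\kap$, so $\kap$ is a sheaf of Lie algebras.

A displacement of $\gamma=\{x+tp\}$ is a field $\dot x+t\dot p$ along $\gamma$,
taken modulo $\CC p$, with $\langle\dot p,p\rangle=0$. The number
$\langle \dot x+t\dot p,\,p\rangle=\langle\dot x,p\rangle$ is the same at all
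points of $\gamma$. It defines a non-zero functional on $T_\gamma L$ with
kernel $\Theta_\gamma$, which scales linearly with the choice of $p$. Hence,
$SO(n)$-equivariantly,
\begin{equation}\label{eq:kappa}
\kap\,\simeq\,\pi^*\Oc_Q(1),\qquad \theta\,=\,\langle dx,p\rangle .
\end{equation}


\section{Kapranov's theorem}

\paragraph{Two standard facts.}
Let $S^a=S^a(M^*)$ be the space of homogeneous polynomials of degree $a$ on
$M$, with $S^a=0$ for $a<0$. By \cite[Th.~III.5.1]{H}, for $k>-n$ we have
\begin{equation}\label{eq:serre}
H^0(\PP(M),\Oc(k))=S^k,\qquad H^i(\PP(M),\Oc(k))=0\quad (i>0).
\end{equation}
Let $\Sigma^{a,b}=\Sigma^{a,b}(M^*)$ be the irreducible $GL(M)$-module given by
the Young diagram with rows $a\geq b$. For $d\geq 2$ the Pieri formula
\cite[\S 6.1]{FH} gives decompositions into pairwise non-isomorphic
irreducibles
\begin{equation}\label{eq:pieri}
S^{d+1}\otimes S^1\,\simeq\, S^{d+2}\oplus\Sigma^{d+1,1},\qquad
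S^d\otimes S^2\,\simeq\, S^{d+2}\oplus\Sigma^{d+1,1}\oplus\Sigma^{d,2}.
\end{equation}

\paragraph{Statement of the result.}
Let $y_d: S^d\otimes S^2\to\Sigma^{d,2}$ be the projection to the last summand
(it is unique up to a non-zero scalar), and put
\[
y_{d,q}: S^d\lra\Sigma^{d,2},\qquad f\mapsto y_d(f\otimes q).
\]

\begin{thm}[{\cite[Th.~5.3]{K}}]\label{thm:main}
Let $n\geq 3$. As $SO(n)$-modules, the cohomology spaces $H^i=H^i(L,\kap)$ of
$R\conf(\AAA^n)$ are as follows.
\begin{itemize}
\item[(a)] $H^0\simeq\Lambda^2(M^*)\oplus M^*\oplus M^*\oplus\CC
=\Lambda^2(M^*\oplus\CC^2)$. As a Lie algebra, $H^0$ is the conformal algebra
$\so(n+2)$.

\item[(b)] The map $y_{d,q}$ is injective for every $d\geq 2$, and
$H^1\simeq\bigoplus_{d\geq 2}\Coker(y_{d,q})$.

\item[(c)] $H^i=0$ for $i\geq 2$.
\end{itemize}
\end{thm}


\section{Proof of Theorem \ref{thm:main}}

\paragraph{Sliding along a line.}
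We view elements of $S^a\otimes S^b$ as polynomials $h(x,p)$ on $M\times M$ of
degree $a$ in $x$ and degree $b$ in $p$. The operator
$D=\sum_i p_i\,\partial/\partial x_i$ gives maps
\[
D_a: S^a\otimes S^1\lra S^{a-1}\otimes S^2,\qquad
\ol D_a: S^a\otimes S^1\lra S^{a-1}\otimes (S^2/\CC q).
\]
The first is $GL(M)$-equivariant. The second, its reduction modulo $q(p)$, is
$SO(n)$-equivariant. If one writes $h=\langle v(x),p\rangle$ for a vector field
$v$, these are the Killing and conformal Killing operators.

\begin{prop}\label{prop:complex}
We have $H^i=0$ for $i\geq 2$, and isomorphisms of $SO(n)$-modules
\[
H^0\,\simeq\,\bigoplus_{a\geq 0}\Ker\ol D_a,\qquad
H^1\,\simeq\,\bigoplus_{a\geq 0}\Coker\ol D_a .
\]
\end{prop}

\noindent{\sl Proof:}
Let $\Pc_a$ be the vector bundle on $Q$ whose fiber at $[p]$ is the space of
homogeneous polynomials of degree $a$ on $M/\CC p$. Then
$\pi_*\kap=\bigoplus_a\Pc_a(1)$ by \eqref{eq:kappa}. Since $\pi$ is affine,
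$H^i=\bigoplus_a H^i(Q,\Pc_a(1))$.

The derivative along a vector $p\neq 0$ maps $S^a$ onto $S^{a-1}$, and its
kernel consists of the polynomials on $M/\CC p$: in suitable coordinates it is
$\partial/\partial x_1$. So we have an exact sequence of $SO(n)$-equivariant
bundles
\begin{equation}\label{eq:ses}
0\to\Pc_a(1)\lra S^a\otimes\Oc_Q(1)\overset{D}{\lra}
S^{a-1}\otimes\Oc_Q(2)\to 0 .
\end{equation}
By \eqref{eq:serre} and the sequence
$0\to\Oc(k-2)\overset{q}{\to}\Oc(k)\to\Oc_Q(k)\to 0$ on $\PP(M)$, the sheaves
$\Oc_Q(1)$ and $\Oc_Q(2)$ have no higher cohomology, and their spaces of
sections are $S^1$ and $S^2/\CC q$. The long exact sequence of \eqref{eq:ses}
now gives the claim. \qed

\vskip .2cm

This proves part (c) of the theorem.

\paragraph{Restricting to a conic.}
The next lemma is the heart of the proof.

\begin{lem}\label{lem:conic}
For $a\geq 3$ the map $\ol D_a$ is injective.
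\end{lem}

\noindent{\sl Proof:}
Let $\ol D_ah=0$. Then $Dh$ vanishes whenever $p$ is null, that is,
\begin{equation}\label{eq:slide}
h(x+sp,\,p)\,=\,h(x,p)\qquad\text{for all $x\in M$, $s\in\CC$ and null $p$.}
\end{equation}
Since $h$ is linear in $p$ and null vectors span $M$, it is enough to show that
$h(x,p)=0$ for each null $p\neq 0$ and all $x$ in the dense set
$\langle x,p\rangle\neq 0$. For such $x$, the function
$q(x+sp)=q(x)+2s\langle x,p\rangle$ of $s$ has a root. So by \eqref{eq:slide}
we may assume that $x$ is null as well.

The plane spanned by $x$ and $p$ is non-degenerate. As $n\geq 3$, its
orthogonal complement contains a vector $u$ with $q(u)=-2\langle x,p\rangle$.
Then the vector
\[
c(t)\,=\,x+tu+t^2p
\]
is null for every $t$. Sliding $x$ in the direction $c(t)$ by
\eqref{eq:slide}, and using homogeneity, we get
\[
h\bigl(x,c(t)\bigr)\,=\,h\bigl(x-c(t),\,c(t)\bigr)
\,=\,(-t)^a\,h\bigl(u+tp,\,c(t)\bigr).
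\]
The coefficient of $t^2$ is $h(x,p)$ on the left and $0$ on the right. \qed

\begin{rem}
Geometrically, $h$ is a section of $\kap$ vanishing to order $a$ along the zero
section of $\pi$. The lines through the null point $x$ with directions $c(t)$
form a conic in $L$. It meets the zero section at $t=0$, and $\kap$ has degree
$2$ on it. So $h$ vanishes on all such conics, and they sweep out a dense
subset of $L$. For $n=2$ there is no room for $u$, and the lemma fails: take
$q=x_1x_2$ and $h=x_1^a\,p_2$.
\end{rem}

\paragraph{Degrees $a\leq 2$: the space $H^0$.}
In these degrees $D_a$ is surjective, so they contribute nothing to $H^1$.
We check this and find $\Ker\ol D_a$ at the same time.

\begin{itemize}
\item For $a=0$ the target is zero, and $\Ker\ol D_0=M^*$.

\item For $a=1$, the map $D_1$ sends a bilinear form $h$ to the quadratic form
$h(p,p)$. It is surjective, and
$\Ker\ol D_1=\Lambda^2(M^*)\oplus\CC\cdot\langle x,p\rangle$.

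\item For $a=2$ and $l,m\in M^*$ we have
\[
D\bigl(m(x)\,l(x)\,l(p)-\tfrac12\, l(x)^2\,m(p)\bigr)\,=\,m(x)\,l(p)^2 .
\]
Squares span $S^2$, so $D_2: S^2\otimes S^1\to S^1\otimes S^2$ is surjective,
hence bijective by dimension. Therefore
$\Ker\ol D_2\simeq S^1\otimes q\simeq M^*$.
\end{itemize}

By Proposition~\ref{prop:complex} and Lemma~\ref{lem:conic}, $H^0$ is the sum
of these three kernels. This is the module in (a), of dimension
$\binom{n+2}{2}$.

To identify the bracket, recall that $SO(n+2)$ acts conformally, with finite
kernel, on the $n$-dimensional projective quadric compactifying $\AAA^n$. This
realizes $\so(n+2)$ by vector fields $v$ on $\AAA^n$. The induced action on
null-lines preserves $\Theta$, so it gives a Lie algebra homomorphism
$\so(n+2)\to H^0$. By \eqref{eq:kappa} it sends $v$ to $\langle v(x),p\rangle$.
It is injective because null vectors span $M$, hence bijective by dimension.
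Part (a) is proved.

\paragraph{Degrees $a\geq 3$: the space $H^1$.}
Write $a=d+1$ with $d\geq 2$. By Lemma~\ref{lem:conic}, the $GL(M)$-equivariant
map $D_{d+1}: S^{d+1}\otimes S^1\to S^d\otimes S^2$ is injective. So
\eqref{eq:pieri} forces $\Img D_{d+1}=\Ker y_d$, and $y_d$ induces an
isomorphism
\[
\Coker\ol D_{d+1}\,=\,\frac{S^d\otimes S^2}{\Ker y_d+S^d\otimes q}
\,\simeq\,\Coker(y_{d,q}).
\]
Summing over $d$ gives the formula for $H^1$.

Finally, let $y_{d,q}(f)=0$. Then $f\otimes q=D_{d+1}h$ for some $h$, so
$\ol D_{d+1}h=0$. By Lemma~\ref{lem:conic} we have $h=0$, and hence $f=0$.
This proves (b) and completes the proof of Theorem~\ref{thm:main}. \qed


\end{document}
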